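\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{ThmIntro}{Theorem}
\newtheorem{PropIntro}[ThmIntro]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tQ}{\widetilde{Q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Relative expanders from bipartite double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arzhantseva and Tessera found a box space which contains no weakly embedded expander, although it embeds coarsely into no $L^p$-space, $1\le p<\infty$, and into no uniformly curved Banach space. We prove their theorem from first principles with a different example: the bipartite doubles of the mod $3$ homology covers of certain congruence quotients. Here the expansion is relative to a central subgroup of order two, so no theorem on expanders in group extensions is needed.
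\end{abstract}
\maketitle

\section{Introduction}

Expanders are the classical reason why graphs of bounded degree may fail to embed coarsely into a Hilbert space \cite{Mat,Gr}. This suggests a question:\smallskip

\emph{Can such a failure always be traced to a weakly embedded expander?}\smallskip

Arzhantseva and Tessera \cite{AT1} showed that it cannot, even for box spaces and for a much wider class of targets. The aim of this note is a short, self-contained proof of their theorem. We first fix the terminology.\smallskip

\noindent{\bf Coarse embedding.}
A sequence of graphs $(Y_n)$ \emph{embeds coarsely} into a Banach space $\BB$ if there are maps $f_n\colon Y_n\to\BB$ with
$$\rho(d(x,y))\le\|f_n(x)-f_n(y)\|\le\gamma(d(x,y))\qquad(x,y\in Y_n),$$
where $\rho,\gamma\colon[0,\infty)\to[0,\infty)$ are independent of $n$ and $\rho(t)\to\infty$ as $t\to\infty$.\smallskip

\noindent{\bf Weakly embedded expander.}
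Let $h>0$. Call a finite graph $X$ a \emph{$(D,h)$-expander} if its degrees are at most $D$ and $|\partial A|\ge h|A|$ whenever $|A|\le|X|/2$, where $\partial A$ is the set of edges leaving $A\subseteq X$. A \emph{weakly embedded expander} in a sequence $(Y_n)$ of graphs of bounded degree consists of $(D,h)$-expanders $X_j$ and $K$-Lipschitz maps $\phi_j\colon X_j\to Y_{n_j}$, with $D,h,K$ fixed, such that
$$\max_y|\phi_j^{-1}(y)|/|X_j|\to0\qquad(j\to\infty).$$

\noindent{\bf Box space.}
Fix a finite generating set of a group $G$. A decreasing sequence of finite index normal subgroups $N_n$ with $\bigcap_nN_n=\{1\}$ determines a \emph{box space} of $G$, namely the sequence of Cayley graphs of the groups $G/N_n$.\footnote{One may also assemble these graphs into one metric space, placing them further and further apart. Nothing changes below, since a $K$-Lipschitz image of a connected graph then lies either in a single piece or in a finite set depending only on $K$.}\smallskip

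\noindent{\bf Uniformly curved space.}
A Banach space $\BB$ is \emph{uniformly curved} \cite[\S2]{P} if for each $\eta>0$ there is $\eps>0$ with the following property: over any measure space $\Omega$, an operator of norm at most $1$ on $L^1(\Omega)$ and on $L^\infty(\Omega)$, and at most $\eps$ on $L^2(\Omega)$, has norm at most $\eta$ on $L^2(\Omega,\BB)$.

\begin{ThmIntro}[{\cite[Theorem 1]{AT1}}]\label{thm:main}
Some finitely generated residually finite group $G$ has a box space which contains no weakly embedded expander, and which embeds coarsely into no $L^p$-space, $1\le p<\infty$, and into no uniformly curved Banach space. This holds for every finite generating set of $G$.
\end{ThmIntro}

The example of \cite{AT1} is a sequence of semi-direct products with kernels $(\Z/2^n\Z)^2$. Relative Property~T prevents it from embedding. To exclude expanders, the quotients are embedded into a Hilbert space by the theorem of Arzhantseva, Guentner and \v Spakula \cite{AGS}, and the kernels by a uniform amenability argument. The two embeddings are combined by a result on group extensions \cite[Proposition 2]{AT1}, which rests in turn on Schoenberg's theorem and on a Poincar\'e inequality for large subsets of expanders. The same result on extensions is used in the later constructions of \cite{AT2} and of Delabie and Khukhro \cite{DK}. The latter produces a box space of a free group, from Ramanujan graphs, representation theory, and Khukhro's embedding theorem \cite{Kh}.

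Our idea is to make the kernel as small as possible. A two-to-one covering obviously cannot create a weakly embedded expander. Nevertheless, it can create an obstruction to coarse embedding: this happens for the bipartite doubles of graphs which have no short odd cycles but are far from bipartite. So it is enough to find such graphs with no expanders in them. We obtain them by passing to mod $3$ homology covers. This operation removes all expanders and, because $3$ is odd, it keeps a graph far from bipartite.

These observations are the three propositions below. None of the results listed above is invoked. The only outside theorem in our proof of Theorem~\ref{thm:main} is Riesz--Thorin interpolation.

\subsection{Expanders and homology covers}
Throughout, $F$ is the free group on a finite set $U$, and $S:=U\sqcup U^{-1}$. Quotients of $F$ carry the word metric given by $S$. To a finite quotient $Q$ we associate in \S\ref{sec:prelim} a larger finite quotient $\tQ$, its \emph{mod $3$ homology cover}.

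\begin{PropIntro}\label{prop:noexp}
Given $D,h,K>0$, there is $\alpha>0$ such that for every finite quotient $Q$ of $F$, every $K$-Lipschitz map from a $(D,h)$-expander $X$ to $\tQ$ is constant on a set of at least $\alpha|X|$ vertices.
\end{PropIntro}

The use of homology covers, and of their coordinates indexed by the edges of the base, comes from \cite{AGS,Kh}. Those papers assume large girth and obtain a coarse embedding. Our weaker conclusion needs no assumption on $Q$.

\subsection{Homology covers and bipartiteness}
For a finite quotient $Q$ of $F$, consider the self-adjoint operator $Mv(x):=\frac1{|S|}\sum_{s\in S}v(xs)$ on the complex space $\ell^2(Q)$. The least eigenvalue of $1+M$ is
\begin{equation}\label{eq:lambda}
\lambda(Q)=\min_{v\ne0}\ \frac{\sum_{x\in Q,\,s\in S}|v(x)+v(xs)|^2}{2|S|\sum_{x\in Q}|v(x)|^2}.
\end{equation}
It vanishes exactly when the Cayley graph is bipartite. Thus, if $\lambda(Q)>0$, some word of odd length is trivial in $Q$. We write $\odd(Q)$ for the least length of such a word.

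\begin{PropIntro}\label{prop:cube}
Every finite quotient $Q$ of $F$ satisfies $\lambda(\tQ)\ge\lambda(Q)/9$.
\end{PropIntro}

This is the key point. Taking homology covers destroys the gap at the top of the spectrum of $M$, but it preserves the gap at the bottom.

\subsection{Bipartite doubles and non-embeddability}
Let $H$ be a finite quotient of $F$ with $\lambda(H)>0$. Its \emph{bipartite double} is $H\times\Z/2\Z$, viewed as a quotient of $F$ via $s\mapsto(s,1)$. The generator $z$ of the factor $\Z/2\Z$ has word length $\odd(H)$.

\begin{PropIntro}\label{prop:poincare}
Let $\BB$ be an $L^p$-space with $1\le p<\infty$, or let $\BB$ be uniformly curved and $p=2$. For each $\lambda>0$ there is $C>0$ such that, if $\lambda(H)\ge\lambda$, every map $f\colon H\times\Z/2\Z\to\BB$ satisfies
\begin{equation}\label{eq:poincare}
\sum_{g}\|f(gz)-f(g)\|^p\le C\sum_{g}\sum_{s\in S}\|f(gs)-f(g)\|^p,
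\end{equation}
where $g$ runs over $H\times\Z/2\Z$.
\end{PropIntro}

In the language of \cite{AT1}, this is a Poincar\'e inequality relative to the subgroup $\langle z\rangle$. That a gap for the new eigenvalues of a covering gives such an inequality is known, see \cite[\S2.1]{DK}. For double covers, these eigenvalues are those of a signed adjacency operator, as in \cite{BL}. We pass to Banach spaces by V.~Lafforgue's device of taking powers of an operator \cite[\S3]{P}, which is also the method of \cite{AT1}.

\subsection{Organization}
Homology covers are defined in \S\ref{sec:prelim}, and the three propositions are proved in \S\S\ref{sec:noexp}--\ref{sec:poincare}. In \S\ref{sec:main} we apply them to an explicit sequence of matrix groups and obtain Theorem~\ref{thm:main}. We also show there that, at the price of quoting Selberg's theorem, $G$ can be taken free of rank two.

\section{Preliminaries}\label{sec:prelim}

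Let $Q$ be a finite quotient of $F$, with quotient map $w\mapsto\bar w$. Its Cayley graph has edge set $\EE:=Q\times U$, the edge $(q,u)$ going from $q$ to $qu$. The group $Q$ acts on $\EE$ on the left. We call the elements of $(\Z/3\Z)^{\EE}$ \emph{chains}. The chain of a path records, modulo $3$, the number of times it crosses each edge, a backward crossing being counted as $-1$.

For $w\in F$, let $c(w)$ be the chain of the path which starts at $1$ and reads $w$. Then $c(ww')=c(w)+\bar w\cdot c(w')$, so
$$F\to(\Z/3\Z)^{\EE}\rtimes Q,\qquad w\mapsto(c(w),\bar w)$$
is a homomorphism. We define $\tQ$ to be its image. This is Magnus's description \cite{Mag} of the homology cover, taken modulo $3$.

The kernel of $\tQ\twoheadrightarrow Q$ is abelian, and its elements have order dividing $3$. Moreover, if $F\twoheadrightarrow Q$ factors through a finite quotient $Q'$, then $F\twoheadrightarrow\tQ$ factors through $\widetilde{Q'}$, because the chain of a path in $Q'$ determines the chain of its projection to $Q$.

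\begin{lem}\label{lem:chains}
Let $g=(c,q)$ and $g'=(c',q')$ be elements of $\tQ$.
\begin{itemize}
\item[(i)] The edges on which $c$ and $c'$ differ all lie on one path of length $d_{\tQ}(g,g')$ starting at $q$.
\item[(ii)] There are at least $d_Q(q,q')$ such edges. In particular, $c$ determines $g$.
\end{itemize}
\end{lem}

\begin{proof}
Write $g'=gw$ with $w$ a word of length $d_{\tQ}(g,g')$. Then $c'-c$ is the chain of the path from $q$ to $q'$ which reads $w$. This gives (i). It also shows that the boundary of $c'-c$ is $\delta_{q'}-\delta_q$. Consider the graph with vertex set $Q$ whose edges are those in the support of $c'-c$. On each of its components, the boundary of $c'-c$ sums to zero in $\Z/3\Z$. Hence $q$ and $q'$ lie in the same component, which gives (ii).
\end{proof}

\section{Proof of Proposition \ref{prop:noexp}}\label{sec:noexp}

Write the map as $x\mapsto(c_x,q_x)$, and put $L:=DK/h$. For $W\subseteq\EE$ and $x,y\in X$, let $d_W(x,y)$ be the number of edges $e\in W$ with $c_x(e)\ne c_y(e)$.

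Every $A\subseteq X$ satisfies $|A|\,|X\setminus A|\le|X|\,|\partial A|/h$. Summing this over the sets $A=\{x:c_x(e)=i\}$, for $e\in W$ and $i\in\Z/3\Z$, gives the first inequality in
\begin{equation}\label{eq:cheeger}
\frac1{|X|^2}\sum_{x,y\in X}d_W(x,y)\le\frac1{h|X|}\sum_{x\in X}\sum_{y\sim x}d_W(x,y)\le L\,\frac{|X_W|}{|X|}.
\end{equation}
Here $X_W$ is the set of those $x$ which have a neighbour $y$ with $d_W(x,y)\ne0$. The second inequality holds because $d_W(x,y)\le K$ for $y\sim x$, by Lemma~\ref{lem:chains}(i).

First take $W=\EE$. By \eqref{eq:cheeger} and Lemma~\ref{lem:chains}(ii), there is a point $o\in Q$ such that the average of $d_Q(o,q_x)$ over $x\in X$ is at most $L$. So the proportion of vertices $x$ with $d_Q(o,q_x)>2L^2$ is at most $1/(2L)$.

Now let $B\subseteq Q$ be the closed ball of radius $2L^2+K$ about $o$, and take $W=(Q\setminus B)\times U$. By Lemma~\ref{lem:chains}(i), every $x\in X_W$ satisfies $d_Q(o,q_x)>2L^2$. The right-hand side of \eqref{eq:cheeger} is therefore at most $1/2$. As $d_W$ takes integer values, there is $y\in X$ such that $d_W(x,y)=0$ for at least half of the vertices $x$. On these vertices $c_x$, and with it $(c_x,q_x)$, takes at most $3^{|U||B|}$ values. Since $|B|\le(|S|+1)^{2L^2+K}$, the proposition follows.\qed

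\section{Proof of Proposition \ref{prop:cube}}\label{sec:cube}

Let $A$ be the kernel of $\tQ\twoheadrightarrow Q$. The left translations by elements of $A$ commute with each other and with $M$, so they have a common eigenvector $v$ in the lowest eigenspace of $1+M$ on $\ell^2(\tQ)$. Thus $v$ attains the minimum \eqref{eq:lambda} for $\tQ$, and
$$v(ag)=\chi(a)v(g),\qquad\chi(a)^3=1\qquad(a\in A,\ g\in\tQ).$$

Define $\tau\colon\C\to\C$ by $\tau(re^{i\theta}):=re^{3i\theta}$ for $r\ge0$. This map is odd and preserves the modulus. It is $3$-Lipschitz, as one sees from
$$|re^{i\theta}-r'e^{i\theta'}|^2=(r-r')^2+rr'|e^{i\theta}-e^{i\theta'}|^2\quad\text{and}\quad|e^{3i\theta}-e^{3i\theta'}|\le3|e^{i\theta}-e^{i\theta'}|.$$
Hence $v':=\tau\circ v$ satisfies
$$|v'(g)|=|v(g)|\qquad\text{and}\qquad|v'(g)+v'(gs)|\le3\,|v(g)+v(gs)|.$$
Finally $v'(ag)=\chi(a)^3v'(g)=v'(g)$, so $v'$ is the lift of a non-zero function on $Q$. Inserting that function in \eqref{eq:lambda} gives $\lambda(Q)\le9\lambda(\tQ)$.\qed

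\section{Proof of Proposition \ref{prop:poincare}}\label{sec:poincare}

For $\BB=L^p(\Omega)$, the inequality follows from its scalar case by integration over $\Omega$. The scalar case with $p=1$ follows from the one with $p=2$: for real $f$, apply the latter to the indicator function of $\{f>t\}$ and integrate over $t\in\R$; for complex $f$, treat the real and imaginary parts separately. We may thus assume that $\BB=\C$ and $1<p<\infty$, or that $\BB$ is uniformly curved and $p=2$.

The operator $T:=(1-M)/2$ is an average of translations with signs, so it has norm at most $1$ on $\ell^1(H)$, on $\ell^\infty(H)$ and on $\ell^p(H,\BB)$. On $\ell^2(H)$ it is self-adjoint with spectrum in $[0,1-\lambda/2]$, so there $\|T^k\|\le(1-\lambda/2)^k$. By the Riesz--Thorin theorem in the first case, and by definition in the second, there is $k=k(\lambda,p,\BB)$ such that $T^k$ has norm at most $1/2$ on $\ell^p(H,\BB)$. For every $v$ in that space,
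$$\tfrac12\|v\|_p\le\|v-T^kv\|_p\le k\|v-Tv\|_p=\tfrac k2\|v+Mv\|_p.$$

Take $v(x):=f(x,0)-f(x,1)$, and put $\|\nabla f\|_p^p:=\sum_{g,s}\|f(gs)-f(g)\|^p$. Averaging the identity
$$v(x)+v(xs)=\big(f(x,0)-f(xs,1)\big)-\big(f(x,1)-f(xs,0)\big)$$
over $s\in S$ gives $\|v+Mv\|_p\le2\|\nabla f\|_p$. Therefore $\|v\|_p\le2k\|\nabla f\|_p$. The left-hand side of \eqref{eq:poincare} is $2\|v\|_p^p$, so we can take $C=2(2k)^p$.\qed

\section{Main result: proof of Theorem \ref{thm:main}, and a variant}\label{sec:main}

Let $U:=\{u_{12},u_{21},u_{13},u_{23}\}$. Map $F$ to $\SL(3,\Z)$ by $u_{ij}\mapsto I+2E_{ij}$, where the $E_{ij}$ are the matrix units. Let $\Gamma$ be the image, and let $Q_n$ be the reduction of $\Gamma$ modulo $3^n$.

The proof of the spectral bound in the next lemma is the classical argument for relative Property~T of $(\Z^2\rtimes\SL(2,\Z),\Z^2)$, see \cite{Mar,Bu,Sh}. We need it only in finite dimension and give it in full.

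\begin{lem}\label{lem:base}
We have $\inf_n\lambda(Q_n)>0$ and $\odd(Q_n)\to\infty$.
\end{lem}

\begin{proof}
For integer matrices, $(I+2P)(I+2P')\equiv I+2(P+P')\pmod4$. So the off-diagonal entries of the matrix of a word of length $\ell$ add up to $2\ell$ modulo $4$, and $(-1)^\ell$ defines a character $\omega$ of $\Gamma$. In particular, a word of odd length is non-trivial in $\Gamma$, hence in $Q_n$ for all large $n$. There are finitely many words of each length, so $\odd(Q_n)\to\infty$.

Let $\Gamma$ act unitarily on $\ell^2(Q_n)$ by $\sigma(g)v(x):=\omega(g)v(xg)$. The numerator in \eqref{eq:lambda} is $\sum_s\|\sigma(s)v-v\|^2$. It is thus enough to show that $\delta:=\max_{s\in S}\|\sigma(s)v-v\|$ exceeds $1/9$ for every unit vector $v$.

The matrices $u_{13}$ and $u_{23}$ commute. So $\ell^2(Q_n)$ is the orthogonal sum of the subspaces $V_\xi$, $\xi\in\R^2/\Z^2$, on which $\sigma(u_{j3})$ is multiplication by $e^{2\pi i\xi_j}$ for $j=1,2$. Let $\mu$ be the probability measure on $\R^2/\Z^2$ which gives to $\xi$ the squared norm of the component of $v$ in $V_\xi$. We take coordinates $\xi_j\in[-\frac12,\frac12)$ and note three facts.
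\begin{itemize}
\item $\mu(\{0\})=0$, because $\sigma(u_{13})^{3^n}=-1$.
\item $\mu(\{|\xi_j|\ge\frac16\})\le\delta^2$ for $j=1,2$, because $|e^{2\pi i\xi_j}-1|\ge1$ on this set.
\item Each of the four shears $\xi\mapsto(\xi_1,\xi_2\pm2\xi_1)$ and $\xi\mapsto(\xi_1\pm2\xi_2,\xi_2)$ changes the measure of any set by at most $2\delta$. Indeed, $u_{12}^{\pm1}$ and $u_{21}^{\pm1}$ act by conjugation on $\langle u_{13},u_{23}\rangle\cong\Z^2$ through their upper left $2\times2$ blocks. Hence they permute the $V_\xi$ according to these shears, while they move $v$ by at most $\delta$.
\end{itemize}
The punctured square $(-\frac16,\frac16)^2\setminus\{0\}$ is the union of
$$A_1:=\{0<|\xi_1|<\tfrac16,\ -1\le\xi_2/\xi_1<1\},\qquad A_2:=\{0<|\xi_2|<\tfrac16,\ -1<\xi_1/\xi_2\le1\}.$$
The set $A_1$ and its images under the first two shears lie in $(-\frac12,\frac12)^2$. They are pairwise disjoint, since their slopes lie in $[-1,1)$, $[1,3)$ and $[-3,-1)$. Hence $3\mu(A_1)\le1+4\delta$. The other two shears give the same bound for $A_2$. Altogether,
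$$1-2\delta^2\le\mu(A_1)+\mu(A_2)\le\tfrac23(1+4\delta),$$
which forces $\delta>1/9$.
\end{proof}

By Lemma~\ref{lem:base} and Proposition~\ref{prop:cube}, $\inf_n\lambda(\tQ_n)>0$. Our example is the sequence of bipartite doubles
$$G_n:=\tQ_n\times\Z/2\Z.$$
The kernels $R_n$ of the maps $F\twoheadrightarrow G_n$ decrease, by \S\ref{sec:prelim}. So the group $G:=F/\bigcap_nR_n$ is finitely generated and residually finite, and $(G_n)$ is a box space of $G$. Another finite generating set of $G$ gives uniformly bi-Lipschitz metrics on the $G_n$. Theorem~\ref{thm:main} is therefore a consequence of the next statement.

\begin{thm}\label{thm:precise}
Let $z_n\in G_n$ be the generator of the factor $\Z/2\Z$.
\begin{itemize}
\item For $\BB$ and $p$ as in Proposition~\ref{prop:poincare}, the pairs $(G_n,z_n)$ satisfy \eqref{eq:poincare} with $C$ independent of $n$, and $(G_n)$ does not embed coarsely into $\BB$.
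\item Given $D,h,K>0$, there is $\alpha'>0$ such that every $K$-Lipschitz map from a $(D,h)$-expander $X$ to any $G_n$ is constant on a set of at least $\alpha'|X|$ vertices. In particular, $(G_n)$ contains no weakly embedded expander.
\end{itemize}
\end{thm}

\begin{proof}
The inequality is Proposition~\ref{prop:poincare} for $H=\tQ_n$. Applied to a coarse embedding with control functions $\rho$ and $\gamma$, it would give
$$\rho\big(d(1,z_n)\big)^p\le C|S|\,\gamma(1)^p\qquad\text{for all }n.$$
This is impossible, as $d(1,z_n)=\odd(\tQ_n)\ge\odd(Q_n)\to\infty$.

For the second assertion, compose the given map with the projection $G_n\twoheadrightarrow\tQ_n$, which is $1$-Lipschitz and two-to-one. Proposition~\ref{prop:noexp} then gives the result with $\alpha'=\alpha/2$.
\end{proof}

As in \cite[Theorem 7.1]{AT1}, the set on which the map is constant has diameter comparable to that of $X$ when $X$ is large, both being of order $\log|X|$.

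\subsection{A box space of the free group}
The proof of Theorem~\ref{thm:precise} applies to any nested sequence of finite quotients which satisfies the conclusion of Lemma~\ref{lem:base}. Here is a second such sequence, which is not needed for Theorem~\ref{thm:main}.

Keep only the generators $u_{12}$ and $u_{21}$. Then $\Gamma$ is Sanov's subgroup of $\SL(2,\Z)$, which has finite index and is free on these two generators. Selberg's theorem \cite{Se}, in the form explained in \cite[Chapter 4]{Lub}, provides $\kappa>0$ with the following property. If a unitary representation $\sigma$ of $\Gamma$ factors through reduction modulo a positive integer and has no non-zero invariant vector, then $\max_{s\in S}\|\sigma(s)v-v\|\ge\kappa\|v\|$ for all $v$.

The representation $\sigma$ defined in the proof of Lemma~\ref{lem:base} factors through reduction modulo $4\cdot3^n$, and $\sigma(u_{12})^{3^n}=-1$. Hence $\lambda(Q_n)\ge\kappa^2/8$, and $\odd(Q_n)\to\infty$ as before. This time $\bigcap_nR_n$ is trivial, and we obtain the following form of the theorem of Delabie and Khukhro \cite{DK}.

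\begin{thm}
In Theorem~\ref{thm:main}, the group $G$ can be taken to be free of rank two.\qed
\end{thm}

In this variant the Cayley graphs of the $Q_n$ are edge-transitive and their girth tends to infinity, so $(\tQ_n)$ embeds coarsely into a Hilbert space by \cite{Kh}. Coarse embeddability is thus lost merely by passing to bipartite doubles.

\end{document}
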